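\documentclass[onecolumn,nofootinbib,amsmath,amssymb]{revtex4}
\def\Ec{E_{\rm Cas}}
\def\no#1{{:}#1{:}}
\def\av#1{\langle #1\rangle}
\begin{document}
\title{\bf The Dirichlet Casimir effect for $\phi^4$ theory in (1+1) dimensions at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Casimir energy of a real scalar field with $\phi^4$ self-interaction, between two Dirichlet plates in one spatial dimension, is studied without expanding in the coupling. With free counterterms we prove that the box-subtracted energy is finite, and the force attractive, for every mass and every coupling. This includes the critical point and the broken phase. Whenever the physical mass $M$ is positive, the energy is bounded by a constant multiple of the free Casimir energy of mass $M$, and it decays with the separation $a$ at the exponential rate \emph{exactly} $2M$. For the massless field, where first order treatments have given either zero or infinity, we obtain a finite short distance correction of order $\lambda a\ln^2a$ with a bound on the remainder. With position dependent counterterms, we prove that the contribution beyond first order has a finite box limit if and only if the mass in the Lagrangian is nonzero.
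\end{abstract}

\maketitle

\section{Introduction}

Casimir showed in 1948 that two conducting plates attract because they shift the zero point energy of the electromagnetic field \cite{Casimir}. For a free field this shift is a sum over modes, and it is known in many geometries (see for example \cite{AW}). For an interacting field most calculations stop at a low order of perturbation theory \cite{early}. The simplest interacting example is a real scalar field with $\phi^4$ coupling between two Dirichlet plates in 1+1 dimensions, and even here the published answers disagree. Barone, Cavalcanti and Farina \cite{BCF} computed the ${\cal O}(\lambda)$ term with free counterterms, that is, those of unbounded space. In 1+1 dimensions their expression diverges in the massless limit. Moazzemi and Gousheh \cite{MG} built position dependent counterterms from the Dirichlet propagator, and removed the remaining infinities by the box subtraction of Boyer \cite{Boyer}. They found a finite first order term for the massive field and zero for the massless field. Their method was later applied to other dimensions and boundary conditions \cite{later}. Bordag \cite{Bordag} obtained a vacuum energy containing all powers of $\lambda$ by summing the frequencies of a nonlinear mode equation. That is a different quantity from the lowest eigenvalue of the Hamiltonian, which is our subject.

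Several general results are also available. Bachas \cite{Bachas} deduced from reflection positivity that the energy of two mirror-image bodies is concave in their separation, so that they cannot repel. The argument assumes that the renormalized continuum energy exists. Bajnok, Palla and Tak\'acs \cite{BPT} expanded the plates in asymptotic particle states. From such an expansion Delfino and Squarcini \cite{DS} predicted a force proportional to $a^{-3/2}e^{-2Ma}$ in a symmetric phase. Here one assumes that the boundary state exists and has a nonzero two-particle amplitude. In constructive field theory, Guerra, Rosen and Simon \cite{GRS1,GRS2} proved that the energy per unit length converges and is independent of the boundary conditions. Lenard and Newman \cite{LN} studied subleading terms for a spatially cut off interaction without plates. The Casimir energy is what remains after both the bulk energy and the energy of the plates have been removed. We know of no earlier proof that it is finite in this model, and of no rigorous determination of its range.

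In this paper we treat the exact ground state energy in the continuum. We use free counterterms in the first three of the following results.
\begin{enumerate}
\item For every $m\ge0$ and $\lambda>0$ the box subtraction converges. The resulting energy $\Ec(a)$ is negative, strictly increasing and strictly concave, and it vanishes at infinity.
\item If the physical mass $M$ is positive, then $|\Ec(a)|$ is at most a constant times the free Casimir energy of mass $M$, and $a^{-1}\ln|\Ec(a)|\to-2M$. No smallness of $\lambda$ is assumed.
\item At short distance $\Ec$ is given by Eq.~(\ref{short}), with a bound on the remainder. For $m=0$ the correction is neither zero nor infinite.
\item With the counterterms of Ref.~\cite{MG}, the contribution beyond first order has a finite box limit for every $\lambda$ if $m>0$, and for no $\lambda>0$ if $m=0$.
\end{enumerate}
Two steps carry the argument. The first is a bound, uniform in the cutoff, on the propagation of the field away from a plate of finite strength. The second is a proof that products of $\no{\phi^2}$ generate all even states, which forces a plate to couple to the two-particle threshold.

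In Section \ref{sec2} we define the energy and recall its leading term. In Section \ref{sec3} we state the renormalization conditions, establish the box limit, and then treat the massive and massless cases. Section \ref{sec4} contains our conclusions. The two steps just mentioned are proved in the Appendices.

\section{The Leading Term of the Casimir Effect}\label{sec2}

With $x=(t,z)$, the Euclidean Lagrangian density is
\begin{equation}\label{lag}
{\cal L}=\frac12(\partial\varphi)^2+U(\varphi),\qquad
U(\varphi)=\frac{m^2}{2}\no{\varphi^2}+\frac{\lambda}{4!}\no{\varphi^4}.
\end{equation}
The colons denote normal ordering with respect to the propagator $K_0(\mu|x-y|)/2\pi$ of the unbounded plane. For $m>0$ we take $\mu=m$, which gives the usual free counterterms. For $m=0$, $\mu>0$ is an arbitrary renormalization scale. Between Dirichlet plates at $z=0$ and $z=a$ the Hamiltonian is
\begin{equation}\label{ham}
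H_a=H_0-\frac{\pi}{24a}+\int_0^aU(\varphi)\,dz,\qquad
H_0=\sum_{n\ge1}\frac{n\pi}{a}\,{\bf a}_n^\dagger{\bf a}_n .
\end{equation}
The constant is the zero point energy of the massless modes. We denote the lowest eigenvalue of $H_a$ by $E(a)$. It is finite, simple and isolated, and for $\lambda>0$ it depends analytically on the coefficients of the interaction \cite{SHK}. Rescaling to the unit interval shows that $E(a)$ is real analytic for $a>0$.

As in Ref.~\cite{MG}, we place the plates symmetrically in a Dirichlet box of length $L$ and compare two separations:
\begin{equation}\label{box}
\Ec(a)=\lim_{b\to\infty}\lim_{L\to\infty}
\Big[E(a)+2E\Big(\frac{L-a}{2}\Big)-E(b)-2E\Big(\frac{L-b}{2}\Big)\Big].
\end{equation}
For $\lambda=0$ the mode sum gives $E(a)=m^2a/8\pi-m/4+E^{(0)}(a;m)$, where \cite{AW,MG}
\begin{equation}\label{free}
E^{(0)}(a;m)=-\frac{m}{2\pi}\sum_{j\ge1}\frac{K_1(2jma)}{j},\qquad E^{(0)}(a;0)=-\frac{\pi}{24a}.
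\end{equation}
The box removes the bulk term and the constant, and leaves $E^{(0)}$. In the same way, whenever
\begin{equation}\label{split}
E(a)=\epsilon a+2\sigma+o(1)\qquad(a\to\infty)
\end{equation}
with finite $\epsilon$ and $\sigma$, the limit (\ref{box}) exists and equals $E(a)-\epsilon a-2\sigma$. Our first task is to prove (\ref{split}) for $\lambda>0$.

\section{Radiative Correction at Arbitrary Coupling}\label{sec3}

From now on $\lambda>0$. Lengths are measured in a fixed unit. The letter $C$ denotes finite constants which may depend on $m,\lambda,\mu$ and on fixed test functions, but not on the cutoff, the volume or the separation.

\subsection{Renormalization Conditions}

Let $G_{a,m}$ be the free propagator of mass $m$ between the plates, and let $\no{\ \cdot\ }_{a,m}$ denote normal ordering with respect to it. Put
$r_{a,m}(z)=\lim_{y\to x}[G_{a,m}(x,y)-K_0(\mu|x-y|)/2\pi]$. Then
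\begin{equation}\label{wick}
\no{\varphi^2}=\no{\varphi^2}_{a,m}+r_{a,m},\qquad
\no{\varphi^4}=\no{\varphi^4}_{a,m}+6r_{a,m}\no{\varphi^2}_{a,m}+3r_{a,m}^2 .
\end{equation}
The method of images gives
\begin{gather}
r_{a,0}(z)=\frac1{2\pi}\Big[\ell+\ln\Big(2\sin\frac{\pi z}{a}\Big)\Big],\qquad
\ell=\ln\frac{\mu a\,e^{\gamma_E}}{2\pi},\label{r0}\\
0<-r_{a,\mu}(z)\le\frac{K_0(2\mu z)+K_0(2\mu(a-z))}{2\pi},\label{rmu}
\end{gather}
where $\gamma_E$ is Euler's constant. At fixed $z$, $r_{a,\mu}(z)$ increases with $a$ to $-K_0(2\mu z)/2\pi$.

The counterterm of Ref.~\cite{MG} is $\delta_m(x)=-\frac\lambda2G_{a,m}(x,x)$. With this choice
\begin{equation}\label{MGct}
\frac{\lambda}{4!}\varphi^4+\frac12\delta_m\varphi^2
=\frac{\lambda}{4!}\no{\varphi^4}_{a,m}-\frac\lambda8G_{a,m}(x,x)^2 .
\end{equation}
The last term is a c-number, and it is precisely the first order correction evaluated in that paper. Everything else is contained in $\tilde E(a)$, the lowest eigenvalue of (\ref{ham}) with $\no{\varphi^4}$ replaced by $\no{\varphi^4}_{a,m}$. Thus $\tilde E$ does not depend on how the c-number is regularized. In Refs.~\cite{GRS1,GRS2} the schemes defining $E$ and $\tilde E$ are called half-Dirichlet and Dirichlet.

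We regularize on a lattice of spacing $\delta=2^{-n}$ in a rectangle $\Lambda$, with $\varphi=0$ outside and action
\begin{equation}\label{lat}
\frac12\sum_{\langle xy\rangle}(\varphi_x-\varphi_y)^2+\delta^2\sum_x\Big[U(\varphi_x)+\frac12w_x\varphi_x^2\Big].
\end{equation}
Here $w\ge0$ is an auxiliary potential, and $w_x=\infty$ imposes $\varphi_x=0$. We take all lengths to be dyadic rationals, and extend the resulting inequalities by continuity. We write $G_\Lambda(x,y)=\av{\varphi_x\varphi_y}$, $\av{A;A'}=\av{AA'}-\av A\av{A'}$ and $S(w)=\int w\,\no{\varphi^2}\,d^2x$. We shall use three groups of known results.

(i) \emph{Correlation inequalities.} By Griffiths' inequalities, $\av A\ge0$ and $\av{A;A'}\ge0$ for monomials $A,A'$ in the field. Hence correlations increase with the region and decrease with $w$ \cite{GRS1,GJ}. Lebowitz' inequality \cite{Leb,GJ} gives $\av{\varphi_x^2;\varphi_y^2}\le2G_\Lambda(x,y)^2$. For $x\in B\subset\Lambda$ the Simon--Lieb inequality \cite{SL,BFS} reads
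\begin{equation}\label{SL}
G_\Lambda(x,y)\le G_B(x,y)+\sum_{u\in B,\ v\notin B,\ u\sim v}G_B(x,u)\,G_\Lambda(v,y),
\end{equation}
where $u\sim v$ means nearest neighbours and $G_B(x,y)=0$ for $y\notin B$. This form, which allows $y\in B$, follows from the random walk representation of Ref.~\cite{BFS} by cutting each walk at its first exit from $B$. By Griffiths' inequalities the weight of the first piece increases when $\Lambda$ is replaced by $B$, and the sum over the second piece is at most $G_\Lambda(v,y)$.

(ii) \emph{The continuum limit} \cite{GRS1,GRS2,GJ}. In a fixed rectangle the smeared correlations and the expectations of $e^{-S(w)}$ converge as $\delta\to0$. So does the partition function divided by its value at $U=0$. For a $T\times a$ rectangle and $w=0$, the logarithm of this limit is $-T[E(a)+\pi/24a]+o(T)$ as $T\to\infty$.

(iii) \emph{The unbounded theory} \cite{GRS1,GJ,FS}. As $\Lambda$ increases to the plane, these expectations converge to those of an even, Euclidean invariant, reflection positive measure $\nu$. In bounded regions $\nu$ is absolutely continuous with respect to the free measure of mass $\mu$. For a finite union $R$ of rectangles put $V_R=\int_R[U-\frac12\mu^2\no{\varphi^2}]\,d^2x$. By the multiple reflection bound, $e^{V_R+\varphi(f)}$ is $\nu$-integrable for every test function $f$. By the Gibbs (DLR) equations, under the weight $e^{V_R}\nu$ the field in $R$, conditioned on the field outside, is free with mass $\mu$.

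The two-point function ${\cal G}(r)$ of $\nu$ has a K\"all\'en--Lehmann representation, so it is finite, continuous and nonincreasing for $r>0$. The physical mass is
\begin{equation}\label{M}
M=-\lim_{r\to\infty}r^{-1}\ln{\cal G}(r).
\end{equation}
When $M>0$ the same representation gives ${\cal G}(r)\le Cr^{-1/2}e^{-Mr}$ for $r\ge1$. In Appendix \ref{appA} we check that the lattice two-point function converges locally uniformly away from coinciding points. Its limit is bounded by ${\cal G}$, by (i).

\subsection{The Box Limit}\label{boxlimit}

Let $\Lambda=(0,T)\times(-l,a+l')$, and let $F(w)$ be the logarithm of the partition function of (\ref{lat}). We measure the interaction of two potentials $w,w'$ in a background $w_0$ by
\begin{align}
I(w;w'|w_0)&=F(w_0+w+w')-F(w_0+w)-F(w_0+w')+F(w_0)\nonumber\\
&=\frac{\delta^4}{4}\int_0^1\!ds\int_0^1\!ds'\sum_{x,y}w_xw'_y\,\av{\varphi_x^2;\varphi_y^2}_{w_0+sw+s'w'}\ \ge0,\label{I}
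\end{align}
and we omit $w_0$ when it is zero. A plate of strength $g$ is the potential $g/\delta$ on one row of sites. The Dirichlet plates $W$ at $z=0$ and $W'$ at $z=a$ are the limits $g,g'\to\infty$.

In this limit the singular factors from the two rows cancel in $I$, and the partition functions factorize into those of rectangles. At $U=0$ the logarithm of the partition function of a $T\times a$ rectangle is an affine function of $a$ plus
\[
-\frac12\sum_{1\le n<T/\delta}\ln\big(1-e^{-2a\vartheta_n/\delta}\big),\qquad \cosh\vartheta_n=2-\cos\frac{\pi n\delta}{T}.
\]
The affine part cancels in $I$. As $\delta\to0$ the sum tends to $-\frac12\sum_{n\ge1}\ln(1-e^{-2\pi na/T})=\pi T/24a+o(T)$. Together with (ii) this gives
\begin{equation}\label{J}
\lim_{T\to\infty}\lim_{\delta\to0}\frac{I(W;W')}{T}=J(a;l,l')\equiv E(a+l)+E(a+l')-E(a)-E(a+l+l').
\end{equation}
Since $J\ge0$, the function $E$ is concave, in agreement with Ref.~\cite{Bachas}. What we need in addition is an upper bound on $J$ that is independent of $l$ and $l'$.

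For a site $x$ on a plate of strength $g$, let $B_r$ be the open square of side $2r$ centred at $x$. Define
\begin{equation}\label{kappa}
\kappa_r(g)=\sum_{u\in B_r,\ v\notin B_r,\ u\sim v}G_{B_r}(x,u),
\end{equation}
where the correlation includes that plate. We prove in Appendix \ref{appA} that, uniformly in $\delta$,
\begin{equation}\label{escape}
\kappa_r(g)\le C(1+g)^{-2/3},\qquad r=1,2.
\end{equation}
The important point is that the square of this bound is integrable in $g$.

Let $G_{g,g'}$ be the correlation in $\Lambda$ with plates of strengths $g$ and $g'$. Differentiating in $g$ alone, we have
\begin{equation}\label{one}
I(W;W')=\frac\delta2\int_0^\infty dg\sum_{x\in W}\big[G_{g,0}(x,x)-G_{g,\infty}(x,x)\big].
\end{equation}
Let $a\ge4$. The square $B_2$ does not meet $W'$, so $G_{g,\infty}(x,x)\ge G_{B_2\cap\Lambda}(x,x)$. We apply (\ref{SL}) first with $B_2\cap\Lambda$ and then with $B_1\cap\Lambda$, and use Griffiths' inequalities to restore the full squares. The bracket in (\ref{one}) is then at most
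\[
\kappa_2(g)\max_{v\in\partial B_2}G_{g,0}(x,v)\le\kappa_2(g)\kappa_1(g)\max_{v\in\partial B_2,\ v'\in\partial B_1}G_\Lambda(v',v),
\]
where the last correlation contains no plate. Since $|v-v'|\ge1$, we obtain
\begin{equation}\label{Jbound}
0\le J(a;l,l')\le C\,{\cal G}(1)\int_0^\infty(1+g)^{-4/3}dg<\infty .
\end{equation}
No decay of ${\cal G}$ has been used, so this holds in every phase.

Setting $l=1$ in (\ref{Jbound}) shows that $E(a+l'+1)-E(a+l')$ is bounded below as $l'\to\infty$. By concavity $E'$ therefore decreases to a finite limit $\epsilon$. Letting $l'\to\infty$ at general $l$, we find $E(a+l)-E(a)-\epsilon l\le C$. Hence $E(a)-\epsilon a$ is increasing and bounded above, and it has a finite limit $2\sigma$. This proves (\ref{split}), and so
\begin{equation}\label{exist}
\Ec(a)=E(a)-\epsilon a-2\sigma=-\lim_{l,l'\to\infty}J(a;l,l')
\end{equation}
is finite for all $m\ge0$ and $\lambda>0$. The analytic concave function $E$ is not linear, as Eq.~(\ref{short}) below shows. Thus $E'$ is strictly decreasing and $\Ec'=E'-\epsilon>0$. The plates attract at every distance, with a force that strictly decreases in magnitude.

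\subsection{The Massive Case}

We now assume $M>0$ and determine the range of the force. For $x\in W$, $y\in W'$ and $a\ge4$, we apply (\ref{SL}) with a square $B_1$ around each point:
\[
G_{g,g'}(x,y)\le\kappa_1(g)\kappa_1(g')\max_{v,v'}G_\Lambda(v,v').
\]
Here $v$ and $v'$ lie on the boundaries of the two squares, so $|v-v'|\ge|x-y|-3$. Equation (\ref{I}) and Lebowitz' inequality give
\[
I(W;W')\le\frac{\delta^2}{2}\int_0^\infty\! dg\int_0^\infty\! dg'\sum_{x\in W,\,y\in W'}G_{g,g'}(x,y)^2 .
\]
Using (\ref{escape}) and taking the limits, we find
\[
|\Ec(a)|\le C\int_{-\infty}^\infty{\cal G}\big(\sqrt{a^2+t^2}-3\big)^2dt
\le C\int_{-\infty}^\infty\frac{e^{-2M\sqrt{a^2+t^2}}}{\sqrt{a^2+t^2}}\,dt=2CK_0(2Ma).
\]
Since $K_0\le K_1$, comparison with (\ref{free}) yields
\begin{equation}\label{upper}
|\Ec(a)|\le C\,|E^{(0)}(a;M)| .
\end{equation}
By continuity and Eq.~(\ref{short}) this extends to all $a>0$. The use of Lebowitz' inequality to produce the threshold $2M$ goes back to Feldman and Spencer \cite{even}, who excluded even bound states in this way.

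It remains to show that the decay is no faster. We begin by comparing the plates with small bodies. Fix a smooth $w\ge0$ with compact support in $z<0$. Let $w_1,w_2,\dots$ be those translates of $w$ by multiples of $2a$ along $t$ which lie in $\Lambda$, and let $w_{<j}=\sum_{i<j}w_i$. A bar will denote the reflection $z\to a-z$. The definition (\ref{I}) gives the chain rule
\[
I(w+w'';w'|w_0)=I(w;w'|w_0)+I(w'';w'|w_0+w),
\]
so $I$ increases with each of its two arguments. A Dirichlet plate decouples its two sides, so adding to a plate any potential behind it does not change $I$. It follows that $I(W;W')\ge I(\sum_jw_j;W')$ and $I(w_j;W')\ge I(w_j;\bar w_j)$. Using the chain rule twice more,
\begin{align}
I(W;W')&\ge\sum_jI(w_j;W'|w_{<j})=\sum_j\big[I(w_j;W'+w_{<j})-I(w_j;w_{<j})\big]\nonumber\\
&\ge\sum_j\big[I(w_j;\bar w_j)-I(w_j;w_{<j})\big].\label{chain}
\end{align}
For large $a$, Lebowitz' inequality bounds the continuum limit of $I(w_j;w_{<j})$ by $C\sum_{n\ge1}e^{-4nMa}\le Ce^{-4Ma}$.

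The continuum limit of $I(w_j;\bar w_j)$ is $\ln[\av{A\bar A}/\av A\av{\bar A}]$ with $A=e^{-S(w_j)/2}$. Each of these three expectations is monotone in $\Lambda$ by (i). They therefore approach their values in $\nu$ uniformly as the distance of the two bodies from $\partial\Lambda$ grows. There are $T/2a+{\cal O}(1)$ terms in (\ref{chain}). Letting $T\to\infty$ and then $l,l'\to\infty$, we obtain
\begin{equation}\label{bodies}
\ln\frac{\av{A\bar A}}{\av A^2}\le2a|\Ec(a)|+Ce^{-4Ma},\qquad A=e^{-S(w)/2},
\end{equation}
where the expectations are now taken in $\nu$.

Next we regard $z$ as Euclidean time. Reflection positivity assigns to each $A\in L^2(\nu)$ localized in $z<0$ a vector $\hat A$ with $\|\hat A\|^2\le\av{A^2}$. If $H$ is the Hamiltonian and $\Omega=\hat1$ the vacuum, then
\begin{equation}\label{OS}
\av{A\bar A}-\av A^2=(\hat A^\perp,e^{-aH}\hat A^\perp),\qquad \hat A^\perp=\hat A-\av A\Omega .
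\end{equation}
Suppose that $|\Ec(a)|\le e^{-\gamma a}$ along some sequence $a\to\infty$, with $2M<\gamma<4M$. By (\ref{bodies}) and (\ref{OS}), for every $A=e^{-S(w)/2}$ the vector $\hat A^\perp$ has no spectral weight below $\gamma$. In Appendix \ref{appB} we prove that this property then extends to every even $A\in L^2(\nu)$ localized in a bounded rectangle in $z<0$. For all such $A$,
\begin{equation}\label{gap}
\av{A\bar A}\le\av A^2+e^{-\gamma a}\av{A^2}.
\end{equation}
Take $A=\varphi(f)\varphi(f_t)$, where $f\ge0$ is a nonzero test function with compact support in $z<0$ and $f_t$ is its translate along the plate. Griffiths' inequality gives $\av{A\bar A}\ge\av{\varphi(f)\varphi(\bar f)}^2$. Also $\av{A^2}\le\av{\varphi(f)^4}$, and $\av A\to0$ as $t\to\infty$. Hence (\ref{gap}) implies $\av{\varphi(f)\varphi(\bar f)}^2\le Ce^{-\gamma a}$ for all $a$. By (\ref{M}) the left side is $e^{-2Ma+o(a)}$, which is a contradiction. Together with (\ref{upper}) we have proved
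\begin{equation}\label{rate}
\lim_{a\to\infty}\frac1a\ln|\Ec(a)|=-2M .
\end{equation}
The force has the same rate, since concavity gives $|\Ec(a)|-|\Ec(a+\eta a)|\le\eta a\,\Ec'(a)$ for every $\eta>0$, and $\Ec'(a)\le|\Ec(a-1)|$.

We now turn to the position dependent counterterms with $m=\mu>0$. Here we do not need $M>0$. By (\ref{wick}), with $r=r_{a,m}<0$, the change of scheme adds $\int_0^a(\frac\lambda4|r|\,\no{\varphi^2}+\frac\lambda8r^2)\,dz$ to $H_a$. Multiply the operator part by $s\in[0,1]$, and let $n_{a,s}(z)$ be the ground state expectation of $\no{\varphi^2}$. The Hellmann--Feynman theorem and the symmetry about $z=a/2$ give
\begin{equation}\label{HF}
\tilde E(a)-E(a)=\frac\lambda4\int_0^{a/2}r^2\,dz+\frac\lambda2\int_0^1ds\int_0^{a/2}|r(z)|\,n_{a,s}(z)\,dz .
\end{equation}
As $a$ grows, the region grows and the added potential decreases. By (i), $n_{a,s}(z)$ therefore increases with $a$, and it is bounded above by its finite value in $\nu$. Comparison with a square of side 2, using Eq.~(\ref{ibp}), bounds it below by $-C(1+|\ln z|)$. By (\ref{rmu}), $|r(z)|\le K_0(2mz)/\pi$ for $z\le a/2$. Dominated convergence shows that (\ref{HF}) has a finite limit as $a\to\infty$. Thus $\tilde E$ satisfies (\ref{split}) with the same $\epsilon$, and its box limit exists for every $\lambda$.

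\subsection{The Massless Case}

We first use free counterterms and consider short distances. It costs nothing to keep $m$ general. Write $V=\int_0^aU\,dz$, and let $\av{\cdot}_0$ be the expectation in the ground state of $H_0$. Equations (\ref{wick}) and (\ref{r0}), together with $\int_0^1\ln(2\sin\pi y)\,dy=0$ and $\int_0^1\ln^2(2\sin\pi y)\,dy=\pi^2/12$, give
\[
\av V_0=\frac{m^2a\ell}{4\pi}+\frac{\lambda a}{32\pi^2}\Big(\ell^2+\frac{\pi^2}{12}\Big).
\]
The lowest frequency of $H_0$ is $\pi/a$. The variational principle and the bound of Federbush and Gross \cite{Gross} therefore yield
\[
\av V_0\ \ge\ E(a)+\frac{\pi}{24a}\ \ge\ \av V_0-\frac{\pi}{2a}\ln\av{e^{-Y}}_0,\qquad Y=\frac{2a}{\pi}\big(V-\av V_0\big).
\]
Put $\eta=a^2[m^2+\lambda(1+|\ell|)]$. After rescaling to the unit interval, $Y$ is a combination of three fixed Wick polynomials with coefficients ${\cal O}(\eta)$. One is $\int\no{\varphi^4}_{1,0}$, with a positive coefficient, and the other two are quadratic. For small $\eta$, H\"older's inequality and Nelson's stability bound \cite{GJ} give $\av{e^{-2Y}}_0\le C$, while $\av{Y^4}_0\le C\eta^4$. Since $\av Y_0=0$ and $e^{-y}\le1-y+\frac12y^2(1+e^{-y})$, it follows that $\ln\av{e^{-Y}}_0\le C\eta^2$. Hence
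\begin{equation}\label{short}
\Ec(a)=-\frac{\pi}{24a}-2\sigma-\epsilon a+\frac{m^2a\ell}{4\pi}+\frac{\lambda a}{32\pi^2}\Big(\ell^2+\frac{\pi^2}{12}\Big)-R(a),
\qquad 0\le R(a)\le\frac{C\eta^2}{a},
\end{equation}
for small $a$, at any coupling. For $m=0$ the leading $a$-dependent correction is $\lambda a\ln^2a/32\pi^2$, whatever the scale $\mu$.

This also explains why an infinite first order result appears. If $\av V_0$ with $m=0$ is inserted in (\ref{box}), the outer regions contribute a term proportional to $\lambda(b-a)\ln^2L$. But the expansion is controlled only when $\eta$ is small, and this fails in the outer regions as $L\to\infty$. By Section \ref{boxlimit}, their exact contribution is the finite quantity $\epsilon(b-a)$.

The position dependent counterterms behave differently. For $m=0$ the interaction is $\frac{\lambda}{4!}\no{\varphi^4}_{a,0}$. We use a displaced Gaussian trial state, of the kind familiar from Ref.~\cite{Chang}. Take the free Dirichlet ground state of mass $\mu$, and shift the field by a function $h(z)$ vanishing at the plates. With $k_n=n\pi/a$, $\omega_n^2=k_n^2+\mu^2$ and $\Delta=r_{a,\mu}-r_{a,0}$, we have
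\begin{equation}\label{trial}
\tilde E(a)\le\sum_{n\ge1}\frac{(\omega_n-k_n)^2}{4\omega_n}
+\int_0^a\Big[\frac12h'^2+\frac{\lambda}{4!}\big(h^4+6h^2\Delta+3\Delta^2\big)\Big]dz .
\end{equation}
The summand decreases with $k_n$, so the sum is at most the corresponding integral, $\mu^2a/8\pi$. By (\ref{r0}) and (\ref{rmu}), $\int_0^a(\Delta+\ell/2\pi)^2dz\le Ca$ for large $a$. Choose $h^2=3\ell/2\pi$, except within unit distance of the plates, where $h$ falls linearly to zero. Then
\begin{equation}\label{super}
\tilde E(a)\le-\frac{\lambda}{16\pi^2}\,a\ln^2a+{\cal O}(a\ln a)\qquad(a\to\infty).
\end{equation}
For $b>a$, the outer regions in (\ref{box}) contribute $2[\tilde E(l+d)-\tilde E(l)]$, where $l=(L-b)/2$ and $d=(b-a)/2$. If this were bounded below as $L\to\infty$, summing the increments would give $\tilde E(l+nd)\ge-Cn$, contradicting (\ref{super}). So the contribution is unbounded below, and the limit $L\to\infty$ has no finite value for any $\lambda>0$. In Ref.~\cite{MG} the c-number in (\ref{MGct}) contributes zero to the massless box subtraction, so it cannot compensate. The vanishing correction found there is therefore not the first term of an expansion of a finite Casimir energy.

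\section{Conclusions}\label{sec4}

We have shown that the Dirichlet Casimir energy of $\phi^4$ theory in 1+1 dimensions exists beyond perturbation theory. With free counterterms it is finite for every mass and coupling, and the force is attractive. Throughout the massive symmetric phase it obeys the bound (\ref{upper}), and its range is exactly $1/2M$. This proves the exponent predicted by the boundary state expansions \cite{BPT,DS}, without any assumption about the boundary state or the particle spectrum.

We have also compared the two choices of counterterms. For $m>0$ both have a finite box limit, apart from the c-number in (\ref{MGct}), which needs its own prescription. For $m=0$ only the free counterterms do, and they give the finite correction (\ref{short}). The position dependent ones fail because they contain $\ln a$. This acts as a negative squared mass that grows with the size of the region, so that the energy per unit length is unbounded below.

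Some questions remain open. Our upper bound has the prefactor $a^{-1/2}$, and we have not proved the smaller prefactor $a^{-3/2}$ predicted in Ref.~\cite{DS}. We have not determined the decay law at the critical point, in the broken phase, or with position dependent counterterms.

\appendix
\section{Propagation away from a plate}\label{appA}

Here we prove (\ref{escape}). We work in $B=B_r$, with $x$ at the origin and a plate of strength $g$ on the row $z=0$. Let $Q$ be the matrix with $4$ on the diagonal, $-1$ between neighbours, and an additional $g\delta$ on the diagonal along the plate. The Gaussian covariance is $D=Q^{-1}$, whose entries are nonnegative. Write $D_x=D(x,\cdot)$, $U^{(j)}[f]=\delta^2\sum_yf(y)U^{(j)}(\varphi_y)$ and $\|f\|_p^p=\delta^2\sum_y|f(y)|^p$. Two Gaussian integrations by parts give
\begin{equation}\label{ibp}
G_B(x,u)=D(x,u)-\av{U''[D_xD_u]}+\av{U'[D_x]\,U'[D_u]} .
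\end{equation}

We need the estimate
\begin{equation}\label{mom}
\av{U^{(j)}[f]^2}^{1/2}\le C\|f\|_{4/3},\qquad j=1,2,
\end{equation}
uniformly in $\delta$ and $g$. The covariance $D$ lies entrywise between its values at $g=\infty$ and $g=0$. Hence $D(y,y')\le C(1+|\ln|y-y'||)$, and $D(y,y)$ differs from the constant used for normal ordering by at most $C(1+|\ln d_y|)$. Here $d_y$ is the distance from $y$ to the union of the plate and $\partial B$, and distances below $\delta$ are replaced by $\delta$. When $U$ is normal ordered with respect to $D$, its lower coefficients are therefore uniformly bounded in every $L^p$ with $p<\infty$. The inequalities of H\"older and Young, and hypercontractivity, then bound the Gaussian $L^4$ norm of $U^{(j)}[f]$ by $C\|f\|_{4/3}$.

It remains to bound the density of the interacting measure in the Gaussian $L^2$ norm. Its normalizing factor is bounded below by Jensen's inequality. Since $D\le D|_{g=0}$ as a quadratic form, the conditioning inequality \cite{GRS1} bounds the integral of $e^{-2U[1]}$ by the corresponding integral at $g=0$, with the same Wick coefficients. That integral is uniformly bounded by Nelson's estimate for lattice fields with $L^p$ coefficients \cite{GJ}. The Schwarz inequality now gives (\ref{mom}).

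Let $p(y)$ be the sum of $D(y,u)$ over the boundary bonds in (\ref{kappa}). It solves the homogeneous lattice equation for $Q$ with boundary value 1, so $0\le p\le1$. Summing (\ref{ibp}) over these bonds and using (\ref{mom}), we obtain
\begin{equation}\label{k1}
\kappa_r(g)\le p(x)+C\|D_x\|_{4/3}.
\end{equation}
Now $q(y)=\|D_y\|_1$ solves $Qq=\delta^2$ with zero boundary values. The function
\[
q_0\Big(1+\frac{g|z|}{2}\Big)-\frac{z^2}{2},\qquad q_0=\frac{r^2}{2+gr},
\]
solves the same equation and is nonnegative for $|z|\le r$. The maximum principle gives $\|D_x\|_1\le q_0$. Next, $p(y)-|y|^2/r^2$ is nonpositive on the boundary, and the operator $Q$ applied to it gives at most $4\delta^2/r^2$. Hence $p(x)\le4q_0/r^2$. Finally, $\|D_x\|_4\le C$, so interpolation gives
\[
\|D_x\|_{4/3}\le\|D_x\|_1^{2/3}\|D_x\|_4^{1/3}\le C(1+g)^{-2/3}.
\]
Inserting these bounds in (\ref{k1}) proves (\ref{escape}).

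Equations (\ref{ibp}) and (\ref{mom}) hold equally in any fixed rectangle, and with an extra potential bounded in every $L^p$. Setting $u=x$ gives the lower bound on $n_{a,s}$ used after (\ref{HF}). Without a plate, $D_u$ is continuous in $u$ in every $L^p$, uniformly in $\delta$, so $G_\Lambda-D$ is equicontinuous. The convergence in (ii) is therefore locally uniform away from coinciding points. Points near $\partial\Lambda$ are covered by first enlarging $\Lambda$, which only increases the correlation.

\section{Completeness of the Wick square}\label{appB}

Fix an open rectangle $B$ whose closure lies in $z<0$, and let $\theta$ be the reflection $z\to-z$. Let $\chi\perp\Omega$ belong to the spectral subspace $H<\gamma$, and put ${\cal F}(A)=(\chi,\hat A)$. This is a bounded linear functional on the part of $L^2(\nu)$ localized in $z<0$. We assume that ${\cal F}(e^{-S(w)/2})=0$ for all smooth $w\ge0$ with compact support in $B$. We show that ${\cal F}(A)=0$ for every even $A\in L^2(\nu)$ localized in $B$, which is the statement used in (\ref{gap}).

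\emph{Functions of the Wick square.} For $w_1,\dots,w_n\ge0$, the function ${\cal F}(\exp[-\sum_i\zeta_iS(w_i)])$ is analytic for ${\rm Re}\,\zeta_i>0$ and continuous up to the boundary. It vanishes for positive $\zeta_i$, and hence also for imaginary $\zeta_i$. By uniqueness of Fourier transforms and martingale convergence, ${\cal F}$ vanishes on all bounded functions measurable with respect to the $\sigma$-algebra $\Sigma$ generated by the $S(w)$ in $B$.

The interaction $V_B$ is itself $\Sigma$-measurable. To see this, let $\rho\ge0$ be a mollifier of width $\eta$ centred at $x$, and put $S_\eta(x)=S(\rho)$. Write $\Gamma(u)=K_0(\mu|u|)/2\pi$. By Wick's theorem,
\[
S_\eta(x)^2=\iint\rho(u)\rho(v)\big[\no{\varphi(u)^2\varphi(v)^2}+4\Gamma(u-v)\no{\varphi(u)\varphi(v)}+2\Gamma(u-v)^2\big]d^2u\,d^2v .
\]
We smear in $x$ and take $L^2$ norms in the free measure. The first term tends to $\no{\varphi^4}$, and the last is a constant. For $u,v$ within $\eta$ of $x$, the smeared $\no{\varphi(u)\varphi(v)}$ differs from the smeared $\no{\varphi(x)^2}$ by ${\cal O}(\eta^{1/2})$. So the second term differs from $4c_\eta S_\eta(x)$ by ${\cal O}(\eta^{1/2}|\ln\eta|)$, where $c_\eta=\iint\rho\rho\,\Gamma={\cal O}(|\ln\eta|)$. Thus $\no{\varphi^4}$ is a limit in probability of $\Sigma$-measurable functions. By local absolute continuity the same is true for $\nu$.

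\emph{Removing the interaction in $B$.} Let $\nu'$ be the probability measure proportional to $e^{V_B+V_{\theta B}}\nu$. By (iii) it exists, and $\varphi(f)$ has exponential moments in it. For $A$ localized in the closure of $B$, put ${\cal F}'(A)={\cal F}(e^{V_B}A)$. The reflection symmetry of $\nu'$ gives
\[
|{\cal F}'(A)|\le\|\chi\|\,\av{e^{V_B+V_{\theta B}}A\,\theta A}^{1/2}\le C\|A\|_{L^2(\nu')} .
\]
By truncation, ${\cal F}'$ extends continuously to all such $A\in L^2(\nu')$, and it vanishes on those which are $\Sigma$-measurable.

Under $e^{V_B}\nu$ the field in $B$ is $h+\psi$. Here $h$ is determined by the field outside and solves $(-\nabla^2+\mu^2)h=0$, while $\psi$ is an independent Gaussian field with the Dirichlet covariance $\Gamma_B$. By the mean value property, $h(x)$ is a conditional expectation of a smeared field, so it has all moments in $\nu'$. In particular, products of the $S(w)$ lie in $L^2(\nu')$. Averaging $A$ over $\psi$ does not change the vector associated with $e^{V_B}A$, since it does not change its correlation with any functional in $z>0$. Hence it does not change ${\cal F}'(A)$. Define
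\[
T_n(x_1,\dots,x_n)={\cal F}'\big(h(x_1)\cdots h(x_n)\big).
\]
These functions satisfy $(-\nabla^2+\mu^2)T_n=0$ in each variable, so they are real analytic on $B^n$.

\emph{Vanishing of $T_{2k}$.} We have $T_0={\cal F}'(1)=0$. Suppose that $T_0,T_2,\dots,T_{2k-2}$ vanish. Up to a smooth deterministic function, $\no{\varphi^2}$ equals $h^2+2h\psi+\no{\psi^2}$, with $\psi^2$ ordered by its own covariance. Therefore, at distinct points,
\begin{equation}\label{graphs}
{\cal F}'\Big(\prod_{i=1}^{2k}\big[h^2+2h\psi+\no{\psi^2}\big](x_i)\Big)=0 .
\end{equation}
Averaging over $\psi$ turns the left side into a sum of graphs on $2k$ vertices, each with two legs. A graph with $e$ lines carries $e$ factors $\Gamma_B$ and one factor $T_{4k-2e}$. By the induction hypothesis only graphs with $e\le k$ survive.

Now let $x_{2i}$ be close to $x_{2i-1}$ for each $i$, with the $k$ pairs well separated. We have
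\[
\Gamma_B(x,y)=-\frac{1}{2\pi}I_0(\mu|x-y|)\ln|x-y|+\mbox{a real analytic function}.
\]
So (\ref{graphs}) is a polynomial in the $k$ logarithms $\ln|x_{2i-1}-x_{2i}|$, with analytic coefficients. Every coefficient must vanish. Indeed, set $x_{2i}=x_{2i-1}+s_ie_i$ with unit vectors $e_i$ and small $s_i>0$, and continue each $s_i$ repeatedly around zero. This shifts $\ln s_i$ by arbitrary multiples of $2\pi i$ and leaves the coefficients unchanged. Among graphs with at most $k$ lines, only one contains the product of all $k$ logarithms, namely the graph that joins each pair once. Its coefficient is
\[
\prod_{i=1}^k\Big[-\frac2\pi I_0(\mu|x_{2i-1}-x_{2i}|)\Big]\,T_{2k}(x_1,\dots,x_{2k}).
\]
Thus $T_{2k}$ vanishes on an open set, and by analyticity it vanishes everywhere. This completes the induction.

\emph{Restoring the interaction.} The average over $\psi$ of an even polynomial in $\varphi$ is an even polynomial in $h$. So ${\cal F}'$ vanishes on all even polynomials in the fields smeared in $B$. Because $\nu'$ is even and has exponential moments, these polynomials are dense among the even functions in $L^2(\nu')$ localized in $B$. Hence ${\cal F}'$ vanishes on all such functions.

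Finally, let $A\in L^2(\nu)$ be even and localized in $B$. Let $A_N$ equal $A$ where $|A|+|V_B|\le N$, and zero elsewhere. Then $e^{-V_B}A_N$ is bounded and even, so ${\cal F}(A_N)={\cal F}'(e^{-V_B}A_N)=0$. Letting $N\to\infty$ gives ${\cal F}(A)=0$, as required.

\begin{thebibliography}{99}
\bibitem{Casimir} H.B.G. Casimir, Proc. Kon. Nederl. Akad. Wet. \textbf{51}, 793 (1948).
\bibitem{AW} J. Ambj{\o}rn and S. Wolfram, Ann. Phys. (N.Y.) \textbf{147}, 1 (1983).
\bibitem{early} L.H. Ford, Proc. R. Soc. London A \textbf{368}, 305 (1979); B.S. Kay, Phys. Rev. D \textbf{20}, 3052 (1979); K. Symanzik, Nucl. Phys. \textbf{B190}, 1 (1981).
\bibitem{BCF} F.A. Barone, R.M. Cavalcanti, and C. Farina, Nucl. Phys. B Proc. Suppl. \textbf{127}, 118 (2004); R.M. Cavalcanti, C. Farina, and F.A. Barone, arXiv:hep-th/0604200.
\bibitem{MG} R. Moazzemi and S.S. Gousheh, arXiv:0708.3428.
\bibitem{Boyer} T.H. Boyer, Phys. Rev. \textbf{174}, 1764 (1968).
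\bibitem{later} R. Moazzemi, M. Namdar, and S.S. Gousheh, JHEP \textbf{09}, 029 (2007); M.A. Valuyan, arXiv:1807.05325.
\bibitem{Bordag} M. Bordag, arXiv:2102.06425.
\bibitem{Bachas} C.P. Bachas, J. Phys. A \textbf{40}, 9089 (2007).
\bibitem{BPT} Z. Bajnok, L. Palla, and G. Tak\'acs, Nucl. Phys. \textbf{B716}, 519 (2005); Phys. Rev. D \textbf{73}, 065001 (2006).
\bibitem{DS} G. Delfino and A. Squarcini, arXiv:1410.3283.
\bibitem{GRS1} F. Guerra, L. Rosen, and B. Simon, Ann. Math. \textbf{101}, 111 (1975).
\bibitem{GRS2} F. Guerra, L. Rosen, and B. Simon, Ann. Inst. H. Poincar\'e A \textbf{25}, 231 (1976).
\bibitem{LN} A. Lenard and C.M. Newman, Commun. Math. Phys. \textbf{39}, 243 (1974).
\bibitem{SHK} B. Simon and R. H{\o}egh-Krohn, J. Funct. Anal. \textbf{9}, 121 (1972).
\bibitem{GJ} J. Glimm and A. Jaffe, \emph{Quantum Physics: A Functional Integral Point of View}, 2nd ed. (Springer, 1987), Chaps. 4 and 8--12.
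\bibitem{Leb} J.L. Lebowitz, Commun. Math. Phys. \textbf{35}, 87 (1974).
\bibitem{SL} B. Simon, Commun. Math. Phys. \textbf{77}, 111 (1980); E.H. Lieb, Commun. Math. Phys. \textbf{77}, 127 (1980).
\bibitem{BFS} D. Brydges, J. Fr\"ohlich, and T. Spencer, Commun. Math. Phys. \textbf{83}, 123 (1982).
\bibitem{FS} J. Fr\"ohlich and B. Simon, Ann. Math. \textbf{105}, 493 (1977).
\bibitem{even} J. Feldman, Can. J. Phys. \textbf{52}, 1583 (1974); T. Spencer, Commun. Math. Phys. \textbf{39}, 77 (1974).
\bibitem{Gross} P. Federbush, J. Math. Phys. \textbf{10}, 50 (1969); L. Gross, Amer. J. Math. \textbf{97}, 1061 (1975).
\bibitem{Chang} S.-J. Chang, Phys. Rev. D \textbf{13}, 2778 (1976).
\end{thebibliography}
\end{document}
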